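\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bd}{{\mathbf d}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rational parking spaces and quivers for torus knots]{Graded extensions of the rational parking space, and quivers for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka and Tewari extended the $(a,b)$-parking representation from $S_a$ to $S_{a+1}$ when $b$ divides $a+1$, and asked whether the Postnikov--Shapiro module has an analogue in this setting. We construct such an analogue. It is a graded algebra that affords their representation and restricts to the parking representation degree by degree, and we compute its graded character. The series that governs this algebra specializes to the colored HOMFLY-PT polynomials of torus knots. We prove that the knots--quivers correspondence of Kucharski, Reineke, Sto\v{s}i\'c and Su{\l}kowski holds for every torus knot, already for triply graded homology. The quiver is explicit, and its vertices are rational Dyck paths with marked corners.
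\end{abstract}

\maketitle

\section{Introduction}

The action of $S_{n-1}$ on parking functions of length $n-1$ has a hidden symmetry. Berget and Rhoades \cite{BR14} showed that it is the restriction of a graded $S_n$-module, namely the span of the polynomials that Postnikov and Shapiro \cite{PS04} attach to slim graphs. Konvalinka and Tewari \cite{KT21} found a permutation representation with the same restriction and conjectured that the two extensions agree. The permutation representation was studied further in \cite{KST21}, and the conjecture follows from the work of Reineke, Rhoades and Tewari \cite{RRT23}. That work also explains what is being counted: the invariants of the module give the Donaldson--Thomas invariants of a symmetric quiver. Extensions of other parking spaces are considered in \cite{ADLM26,Woo26}.

\medskip

The purpose of this article is to carry the module and the quiver over to rational slopes. Konvalinka and Tewari defined an ungraded extension $\tau_{a,b,1}$ of the $(a,b)$-parking representation whenever $b\mid a+1$, and asked for an $(a,b)$-analogue of the Postnikov--Shapiro module \cite[Section 7]{KT21}. Our first result, Theorem~\ref{thm:module}, supplies one. Write $a+1=kb$. We replace $\C^{a+1}$ by the subspace arrangement $X_{k,b}$ on which the coordinates are equal in groups of $k$, and divide its coordinate ring by analogues of the cut polynomials of the complete graph. The proof of the key structural result is modeled on Efimov's theorem that the cohomological Hall algebra of a symmetric quiver is free \cite{Efi12}.

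\medskip

The ring $\C[X_{k,b}]$ also appears in knot theory. By results of Etingof, Gorsky and Losev \cite{EGL15}, its graded character specializes, for every $s$ coprime to $k$, to the HOMFLY-PT polynomial of the torus knot $T(k,s)$ colored by the $b$th symmetric power. We do not use this fact, but it tells us which quivers to look for. The \emph{knots--quivers correspondence} of Kucharski, Reineke, Sto\v{s}i\'c and Su{\l}kowski \cite{KRSS19} predicts that all symmetrically colored polynomials of a knot are encoded by one symmetric quiver, whose vertices are the generators of the uncolored reduced homology. Quivers for several families, among them $T(2,s)$ and $T(3,s)$, are given in \cite{KRSS19}, and Sto\v{s}i\'c and Wedrich proved the existence of quivers for rational and for arborescent links \cite{SW21a,SW21b}. Panfil, Sto\v{s}i\'c and Su{\l}kowski \cite{PSS18} related the expected quivers of torus knots to lattice paths under a line of rational slope. To our knowledge the correspondence has remained open for general torus knots.

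Our second result, Theorem~\ref{thm:quiver}, proves it for all of them. We start from the recursion of Hogancamp and Mellit \cite{HM19}, which we unfold as in Gorsky, Mazin and Vazirani \cite{GMV20} into a sum over tuples of paths. The new step is a method for sorting these tuples, and it rests on Euler's formula for plane graphs. Related sums of $q$-binomial coefficients arise in the work of Huang, Jiang and Oblomkov on Quot schemes \cite{HJO}, which we do not use.

\section{Background}

Throughout, $\N=\{0,1,2,\dots\}$, $(q;q)_n=\prod_{i=1}^n(1-q^i)$ and $[n]_q=1+q+\dots+q^{n-1}$. The $q$-multinomial coefficient with parts $\bd=(d_1,d_2,\dots)$ and sum $d$ is written $\binom{d}{\bd}_q$. The symbol $[\mathcal S]$ is $1$ if the statement $\mathcal S$ is true and $0$ otherwise.

\subsection{Symmetric functions}
We follow \cite{Mac95}, and write $\Frob_q$ for the graded Frobenius characteristic. The plethysm $p_e[f]$ replaces each $p_j$ by $p_{ej}$ and $q$ by $q^e$. Restriction from $S_n$ to $S_{n-1}$ corresponds to the derivation $\partial=\partial/\partial p_1$, which sends $h_j$ to $h_{j-1}$. The basis dual to the Hall--Littlewood functions $P_\mu(\,\cdot\,;u)$ under the Hall inner product is $Q'_\mu(u)$.

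We need the rectangular case of a theorem of Garsia and Procesi.

\begin{theorem}[\cite{GP92}]\label{thm:GP}
Let $N=kb$. Let $R$ be the quotient of $\C[x_1,\dots,x_N]$ by the elementary symmetric polynomials $e_j(x_i: i\in J)$ with $|J|=N-m$, $0\le m<k$ and $j>|J|-b(k-m)$. Then $\dim R=N!/k!^b$ and $\Frob_q R=q^{k\binom b2}Q'_{(k^b)}(q^{-1})$.
\end{theorem}

\subsection{Rational parking functions}
For coprime $a$ and $b$, the set $\PF_{a,b}$ consists of the sequences in $\N^a$ whose increasing rearrangement satisfies $z_i\le (i-1)b/a$. Suppose that $a=kb-1$. The condition then says that all entries are less than $b$, and that at least $kl$ entries are less than $l$ for $1\le l<b$. We grade the permutation representation $\C[\PF_{a,b}]$ of $S_a$ by the sum of the entries.

The extension $\tau_{a,b,1}$ is a permutation representation of $S_{kb}$. By \cite[Section 6]{KT21}, its character at a permutation with cycle type $\lambda=(\lambda_1,\dots,\lambda_\ell)$ is
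\begin{equation}\label{eq:KT}
\begin{cases} b^{\ell-2} & g=1,\\ 2b^{\ell-2} & g=2,\ b\equiv 2 \pmod 4,\ k \text{ odd},\\ 0&\text{otherwise,}\end{cases}
\qquad\text{where } g=\gcd(\lambda_1,\dots,\lambda_\ell,b).
\end{equation}

\subsection{Colored homology of torus knots}
Consider pairs of binary words with equally many ones. Hogancamp and Mellit attach a function $f$ of $A,q,t$ to each pair by the rules
\begin{align}
f(v1,w1)&=(t^l+A)\,f(v,w),\label{eq:r1}\\
f(v0,w1)&=f(v,1w),\qquad f(v1,w0)=f(1v,w),\label{eq:r2}\\
f(v0,w0)&=t^{-l}f(1v,1w)+qt^{-l}f(0v,0w).\label{eq:r3}
\end{align}
In \eqref{eq:r1} and \eqref{eq:r3}, $l$ is the number of ones in $v$. The only initial value that we will meet is $f(\emptyset,\emptyset)=1$.

\begin{theorem}[\cite{HM19}]\label{thm:HM}
Let $r$ and $s$ be coprime. Up to a monomial, the Poincar\'e series of the $\mathrm{Sym}^d$-colored triply graded Khovanov--Rozansky homology of $T(r,s)$ is
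\[
f(1^d0^{dr-d},1^d0^{ds-d})\Big/\prod_{i=0}^{d-1}(1-qt^{-i}).
\]
\end{theorem}

Dividing by the value for the unknot gives the reduced series
\[
\mathcal P_d=f(1^d0^{dr-d},1^d0^{ds-d})\Big/\prod_{i=0}^{d-1}(t^i+A).
\]
Setting $t=q^{-1}$ and replacing $A$ by $-A$ turns $\mathcal P_d$ into the reduced colored HOMFLY-PT polynomial $P_d$, normalized to have constant term $1$.

\section{Main results}

Fix $k\ge1$. For a set $S$ with $kb$ elements, let $X_S\subset\C^S$ be the set of points $x$ such that
\[
\prod_{i\in S}(T-x_i)=\prod_{c=1}^b(T-z_c)^k\qquad\text{for some } z_1,\dots,z_b.
\]
Its irreducible components are linear spaces, one for each partition of $S$ into blocks of size $k$. Let $\OO_S$ be its reduced coordinate ring. Since $p_j(z)=p_j(x)/k$, every symmetric polynomial in the $z_c$ is an element of $\OO_S$. For $I\subset S$ with $|I|=kj$ we can therefore define the \emph{cut polynomial}
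\[
c_I=\sum_{\substack{U\subset\{1,\dots,b\}\\ |U|=b-j}}\ \prod_{i\in I,\ c\in U}(x_i-z_c)\ \in\OO_S .
\]
For $S=\{1,\dots,kb\}$ we write $X_{k,b}=X_S$ and set
\[
V_{k,b}=\OO_S\Big/\Big(\sum_{i}x_i,\ \ c_I \text{ for } |I|=k,2k,\dots,(b-1)k\Big).
\]
When $k=1$ we have $c_I=\prod_{i\in I,\,j\notin I}(x_i-x_j)$. In that case the span of the slim graph polynomials maps isomorphically onto $V_{1,b}$ (see \cite{HR11}), so $V_{1,b}$ is the module of Berget and Rhoades.

For $\alpha\in\N^j$ put $\sigma_l(\alpha)=\alpha_1+\dots+\alpha_l-kl$. If $|\alpha|=kj$, let $\omega(\alpha)=\sum_{l=1}^j(\sigma_l(\alpha)-\min_i\sigma_i(\alpha))$. This number is unchanged by cyclic rotation of $\alpha$. Define
\[
B_j(u)=\sum_{\alpha\in\N^j,\ |\alpha|=kj}u^{\omega(\alpha)}h_{\alpha_1}\cdots h_{\alpha_j}.
\]
Our first main result is as follows.

\begin{theorem}\label{thm:module}
Let $a=kb-1$. The graded $S_{a+1}$-algebra $V_{k,b}$ is finite dimensional and has the following properties.
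\begin{enumerate}
\item Its graded Frobenius characteristic is
\[
\Frob_q V_{k,b}=\frac{q^{k\binom b2}}{b\,[b]_q}\sum_{e\mid b}(-1)^{k(b-b/e)}\mu(e)\,p_e\big[B_{b/e}(q^{-1})\big].
\]
\item Its restriction to $S_a$ is isomorphic to $\C[\PF_{a,b}]$ as a graded representation.
\item As an ungraded representation it is isomorphic to $\tau_{a,b,1}$.
\end{enumerate}
\end{theorem}

\noindent For $k=1$, part (2) is the theorem of Berget and Rhoades and part (3) is due to \cite{RRT23}. Part (1) is an equivariant relative of Reineke's formula for loop quivers \cite{Rei12}.

\begin{example}
Let $k=b=2$. Then $B_1=h_2$ and $B_2(u)=h_2^2+2uh_3h_1+2u^2h_4$, and the theorem gives $\Frob_qV_{2,2}=s_4+qs_{31}$. The restriction is $h_3+qh_2h_1$, in agreement with $\PF_{3,2}=\{000,001,010,100\}$.
\end{example}

\medskip

We turn to the quiver. Fix coprime $r,s\ge2$, and call a positive integer a \emph{gap} if it does not lie in $\N r+\N s$. Consider the symbols $i^-$ and $i^+$ for $i\in\Z$, with the partial order generated by
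\begin{equation}\label{eq:poset}
i^-<i^+,\qquad i^+<(i+r)^-,\qquad i^+<(i+s)^-.
\end{equation}
Let $\mathcal N$ be the set of upper sets $\nu$ of this poset that contain $0^-$ and contain no $i^\pm$ with $i<0$.

The set $\Delta_\nu=\{i: i^+\in\nu\}$ has minimum $0$ and is closed under adding $r$ and $s$. Sets of this kind are a standard encoding of $(r,s)$-Dyck paths. We say that $i$ is \emph{marked} if $i^+\in\nu$ and $i^-\notin\nu$. The marked elements may be any set of nonzero \emph{generators} of $\Delta_\nu$, that is, of nonzero $i\in\Delta_\nu$ with $i-r,i-s\notin\Delta_\nu$. Thus $\mathcal N$ is the set of Dyck paths with some corners marked. Let $m(\nu)$ be the number of marks, let $\area(\nu)=|\N\setminus\Delta_\nu|$, and put
\[
\chi_\nu(i)=[i^+\in\nu],\qquad \psi_\nu(i)=[i\ge0,\ i^-\notin\nu],\qquad L_\nu(i)=\sum_{j=i-r+1}^{i}\big(\chi_\nu(j)-\chi_\nu(j-s)\big).
\]

Two elements of $\mathcal N$ can differ only at symbols $i^\pm$ with $i$ a gap. List these symbols in any fixed order, and write $\nu\prec\nu'$ if the first symbol at which $\nu$ and $\nu'$ differ lies in $\nu'$. Define a symmetric matrix $C$ with entries in $\N$ by
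\begin{equation}\label{eq:C}
C_{\nu\nu'}=\sum_i\big(\psi_\nu(i)L_{\nu'}(i-1)+\psi_{\nu'}(i)L_\nu(i)\big)\qquad\text{for }\nu\preceq\nu'.
\end{equation}
Here is our second main result.

\begin{theorem}\label{thm:quiver}
Let $\theta=t^{-1}$. For every $d\ge0$, the reduced colored Poincar\'e series of $T(r,s)$ is
\[
\mathcal P_d=\sum_{\bd\in\N^{\mathcal N},\ |\bd|=d}\binom{d}{\bd}_{\theta}\ \theta^{\frac12\sum_{\nu,\nu'}C_{\nu\nu'}d_\nu d_{\nu'}}\prod_{\nu\in\mathcal N}\Big(q^{\area(\nu)}\big(A\theta^{-1/2}\big)^{m(\nu)}\Big)^{d_\nu}.
\]
\end{theorem}

\noindent The case $d=1$ shows that $\mathcal N$ indexes the monomials of the uncolored reduced series, counted with multiplicity. We will see that $C_{\nu\nu}\equiv m(\nu)\pmod 2$. Specializing therefore gives the knots--quivers correspondence.

\begin{corollary}\label{cor:KQ}
Put $x_\nu=x\,q^{\area(\nu)-m(\nu)/2}A^{m(\nu)}$. Then
\[
\sum_{d\ge0}\frac{P_d}{(q;q)_d}\,x^d=\sum_{\bd\in\N^{\mathcal N}}(-q^{1/2})^{\sum_{\nu,\nu'}C_{\nu\nu'}d_\nu d_{\nu'}}\prod_{\nu\in\mathcal N}\frac{x_\nu^{d_\nu}}{(q;q)_{d_\nu}}.
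\]
\end{corollary}

\noindent The right side is the motivic generating series of the symmetric quiver with adjacency matrix $C$. Its Donaldson--Thomas invariants are nonnegative integers by \cite{Efi12}. As explained in \cite{KRSS19}, the correspondence expresses the BPS invariants of the knot for symmetric colors in terms of such invariants.

\begin{example}
For the trefoil the only gap is $1$, and $\mathcal N$ has three elements. For $T(3,4)$ the gaps are $1,2,5$, which we list in increasing order, and there are five unmarked elements. In increasing order for $\prec$, formula \eqref{eq:C} gives the following full matrix for the trefoil and unmarked part for $T(3,4)$:
\[
\begin{pmatrix}2&2&1\\2&3&1\\1&1&0\end{pmatrix},\qquad
\begin{pmatrix}6&5&5&5&5\\5&4&3&4&3\\5&3&2&3&1\\5&4&3&4&2\\5&3&1&2&0\end{pmatrix}.
\]
The first is the trefoil quiver of \cite{KRSS19}.
\end{example}

\section{The character of \texorpdfstring{$V_{k,b}$}{V(k,b)}}

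We establish three lemmas before proving Theorem~\ref{thm:module}. Write $\mathsf O_b=\Frob_q\C[X_{k,b}]$, with $\mathsf O_0=1$, and $\mathsf V_b=\Frob_qV_{k,b}$. The first lemma is known (compare \cite{EGL15}), and we include the short proof.

\begin{lemma}\label{lem:coord}
We have $\mathsf O_b=q^{k\binom b2}Q'_{(k^b)}(q^{-1})/(q;q)_b$.
\end{lemma}

\begin{proof}
Let $\OO=\C[X_{k,b}]$ and let $\Lambda\subset\OO$ be the ring of symmetric polynomials in $z_1,\dots,z_b$. Suppose that $|J|=kb-m$ with $m<k$. At every point of $X_{k,b}$, the polynomial $\prod_{i\in J}(T-x_i)$ is divisible by the monic polynomial $\prod_c(T-z_c)^{k-m}$. Since $\OO$ is reduced, the same holds in $\OO[T]$. Modulo $\Lambda_+$ the divisor becomes $T^{b(k-m)}$, so $\OO/\Lambda_+\OO$ is a quotient of the ring $R$ of Theorem~\ref{thm:GP}.

Hence the $\Lambda$-module $\OO$ is generated by at most $(kb)!/k!^b$ elements. A general fiber of $X_{k,b}\to\operatorname{Spec}\Lambda$ has this many points. It follows that $\OO$ is free over $\Lambda$ and that $\OO/\Lambda_+\OO=R$.
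\end{proof}

We next describe the cut polynomials. Take a component of $X_S$, with coordinates $z_c$ indexed by its blocks. The term of $c_I$ indexed by $U$ vanishes on it unless $I$ avoids all the blocks in $U$, which forces $I$ to be the union of the other blocks. Thus $c_I$ vanishes on the components not contained in $X_I\times X_{S\setminus I}$. On the remaining ones it equals $\prod(z_c-z_{c'})^k$, where $c$ runs over the blocks in $I$ and $c'$ over the blocks outside $I$.

Call a partition $\pi$ of $S$ \emph{admissible} if all its block sizes are divisible by $k$, and put $X_\pi=\prod_{D\in\pi}X_D$. Order the blocks and cut them off one at a time. The product of the resulting cut polynomials is an element $c_\pi\in\OO_S$ that vanishes on the components outside $X_\pi$. On $X_\pi$ it equals $\prod(z_c-z_{c'})^k$, taken over the pairs with $c$ in an earlier block of $\pi$ than $c'$. Changing the order affects only its sign. If an admissible $\rho$ refines $\pi$, then $c_\rho$ is a multiple of $c_\pi$.

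Let $F_m\subset\OO_S$ be the ideal generated by the $c_\pi$ with $m$ blocks, so that $\OO_S=F_1\supset F_2\supset\cdots$. Put $\mathcal Q_S=\OO_S/F_2$. Both $X_S$ and the $c_I$ are invariant under translation by multiples of $(1,\dots,1)$, so
\[
\mathcal Q_S\cong V_{k,b}\otimes\C\Big[\sum_i x_i\Big].
\]
If a point of $X_S$ has two different coordinates, and $I$ is the set where it takes one given value, then $c_I$ does not vanish there. Therefore $V_{k,b}$ is finite dimensional.

\begin{lemma}\label{lem:free}
Let $\mathcal Q_\pi=\bigotimes_{D\in\pi}\mathcal Q_D$. Multiplication by the $c_\pi$ induces an isomorphism
\[
\bigoplus_{\pi}\mathcal Q_\pi\longrightarrow F_m/F_{m+1},
\]
where $\pi$ runs over the admissible partitions with $m$ blocks.
\end{lemma}

\begin{proof}
The map is well defined because $c_\pi$ times a cut polynomial of one block of $\pi$ is $\pm c_\rho$ for a refinement $\rho$ with $m+1$ blocks. It is clearly surjective.

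Let $Y_\pi$ be the space of vectors that are constant on the blocks of $\pi$. As a module over $\C[x_i:i\in S]$, the ring $\mathcal Q_\pi$ has a finite filtration by copies of $\C[Y_\pi]$. Its only associated prime is thus the ideal $\mathfrak p$ of $Y_\pi$. It suffices to prove injectivity after localizing at each such $\mathfrak p$. The spaces $Y_\pi$ are distinct and have the same dimension, so only the summand $\mathcal Q_\pi$ survives.

The components of $X_S$ containing $Y_\pi$ are those of $X_\pi$. Hence $(\OO_S)_{\mathfrak p}=\C[X_\pi]_{\mathfrak p}$, and $c_\pi$ is a unit in this ring. Let $\rho$ be admissible with $m+1$ blocks. If the common refinement $\rho\wedge\pi$ is not admissible, then $c_\rho$ vanishes on $X_\pi$. Otherwise $c_\rho$ vanishes on the components of $X_\pi$ outside $X_{\rho\wedge\pi}$. On $X_{\rho\wedge\pi}$, the function $c_{\rho\wedge\pi}$ is $\pm c_\rho$ times the product of the $(z_c-z_{c'})^k$ over pairs separated by $\pi$ but not by $\rho$. This product is a regular function on $X_{\rho\wedge\pi}$ that does not vanish at a general point of $Y_\pi$. So $c_\rho$ and $c_{\rho\wedge\pi}$ differ by a unit at $\mathfrak p$.

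Since $\rho\wedge\pi$ properly refines $\pi$, we conclude that $(F_{m+1})_{\mathfrak p}$ is generated by the cut polynomials of the blocks of $\pi$. Therefore the localized map is an isomorphism.
\end{proof}

If $\pi$ has block sizes $kj_1,\dots,kj_m$, then $c_\pi$ has degree $k\binom b2-\sum_i k\binom{j_i}2$. Interchanging two blocks of size $kj$ multiplies $c_\pi$ by $(-1)^{kj}$. Lemma~\ref{lem:free} thus writes $\C[X_{k,b}]$ in terms of symmetric powers of the pieces with $kj$ even and exterior powers of the pieces with $kj$ odd. In generating function form,
\begin{equation}\label{eq:exp}
\log\sum_{b\ge0}(-1)^{kb}y^bq^{-k\binom b2}\mathsf O_b=\sum_{e,j\ge1}\frac{(-1)^{kj}y^{ej}}{e}\,p_e\bigg[\frac{q^{-k\binom j2}\mathsf V_j}{1-q}\bigg].
\end{equation}
To evaluate the left side we write the sum as a determinant.

\begin{lemma}\label{lem:det}
Let $M=(u^mh_{k+n-m})_{m,n\ge0}$. As power series in $u$ and $y$,
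\[
\det(1+yM)=\sum_{b\ge0}y^bu^{\binom b2}\frac{Q'_{(k^b)}(u)}{(u;u)_b}.
\]
\end{lemma}

\begin{proof}
The coefficient of $y^b$ is the sum of the principal $b\times b$ minors. By the Jacobi--Trudi identity it equals
\[
u^{\binom b2}\sum_{\ell(\lambda)\le b}u^{|\lambda|}s_{(\lambda+(k^b))/\lambda}.
\]
For a function $G$ of $w=(w_1,\dots,w_b)$, let $\langle G\rangle$ be the constant term of $\frac1{b!}G\prod_{i\ne j}(1-w_i/w_j)$. Put $\Omega=\prod_i\sum_nh_nw_i^n$. Then $s_{\kappa/\lambda}=\langle s_\lambda(w)s_\kappa(w^{-1})\Omega\rangle$, so the Cauchy identity turns the sum over $\lambda$ into
\[
\Big\langle\Omega\,(w_1\cdots w_b)^{-k}\prod_{i,j}(1-uw_i/w_j)^{-1}\Big\rangle.
\]
Now expand $\Omega=\sum_\mu P_\mu(w;u)Q'_\mu(u)$. The polynomials $P_\mu(w;u)$ are orthogonal for this weight \cite[VI.9]{Mac95}, and $P_{(k^b)}(w;u)=(w_1\cdots w_b)^k$. Only $\mu=(k^b)$ contributes. By the Cauchy identity again, its coefficient is $\sum_{\ell(\lambda)\le b}u^{|\lambda|}=1/(u;u)_b$.
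\end{proof}

\subsection*{Proof of Theorem~\ref{thm:module}}
Put $u=q^{-1}$. All coefficients below are rational functions of $q$, so we may pass freely between the two variables. By Lemmas~\ref{lem:coord} and~\ref{lem:det}, the left side of \eqref{eq:exp} is $\log\det(1-(-1)^kyuM)$.

The trace of $M^j$ is a sum over closed walks of length $j$ in $\N$. Such a walk is determined by its steps $\alpha_1-k,\dots,\alpha_j-k$ and its minimum height, whence $\tr M^j=B_j(u)/(1-u^j)$. The left side of \eqref{eq:exp} is therefore
\[
\sum_{j\ge1}\frac{(-1)^{kj}y^j}{j}\cdot\frac{B_j(q^{-1})}{1-q^j}.
\]
M\"obius inversion in \eqref{eq:exp} gives (1).

\medskip

For (2), note that $\partial$ kills the terms with $e>1$, and that
\[
\partial B_b(u)=\sum_{\beta\in\N^b,\ |\beta|=kb-1}h_{\beta_1}\cdots h_{\beta_b}\sum_{i=1}^bu^{\omega(\beta+\varepsilon_i)},
\]
where $\varepsilon_i$ is the $i$th unit vector. Each term is invariant under rotation of $\beta$. Since $\sigma_b(\beta)=-1$, the cycle lemma shows that the $b$ rotations of $\beta$ are distinct and that exactly one satisfies $\sigma_l\ge0$ for all $l<b$. The vectors with this property index the $S_a$-orbits in $\PF_{a,b}$, with $\beta_l$ the number of entries equal to $l-1$.

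For such a vector put $\sigma=\sum_{l<b}\sigma_l(\beta)$. Then $\omega(\beta+\varepsilon_i)=\sigma+b-i$, so its rotation class contributes $b\,[b]_u\,u^{\sigma}h_{\beta_1}\cdots h_{\beta_b}$ to $\partial B_b(u)$. By (1), the contribution to $\partial\mathsf V_b$ is $q^{k\binom b2-(b-1)-\sigma}h_{\beta_1}\cdots h_{\beta_b}$. The sum of the entries of a parking function in this orbit is
\[
\sum_{l=1}^{b-1}\big(kb-1-kl-\sigma_l(\beta)\big)=k\binom b2-(b-1)-\sigma,
\]
which proves (2).

\medskip

For (3), set $q=1$. We have $B_j(1)=\sum_{\lambda\vdash kj}j^{\ell(\lambda)}p_\lambda/z_\lambda$. Hence $p_e[B_{b/e}(1)]$ is the sum of $b^{\ell(\lambda)}p_\lambda/z_\lambda$ over the $\lambda\vdash kb$ with all parts divisible by $e$. With $g$ as in \eqref{eq:KT}, the character of $V_{k,b}$ at $\lambda$ is
\[
b^{\ell(\lambda)-2}\sum_{e\mid g}(-1)^{k(b-b/e)}\mu(e).
\]
For squarefree $e$, the sign is $-1$ exactly when $k$ is odd, $b\equiv2\pmod4$ and $e$ is even. If this occurs for some $e\mid g$, the sum is $2[g=2]$. Otherwise it is $[g=1]$. This agrees with \eqref{eq:KT}. \qed

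\section{The quiver of a torus knot}

We first expand $\mathcal P_d$ as a sum over ordered tuples, and then sort the tuples. For $\nu,\nu'\in\mathcal N$ in either order, let $E(\nu,\nu')$ be the right side of \eqref{eq:C}. Put
\[
\delta(\nu)=\sum_i\psi_\nu(i)L_\nu(i-1),
\]
and define the weight of a tuple by
\[
\wt(\nu_1,\dots,\nu_d)=\prod_{x=1}^d q^{\area(\nu_x)}A^{m(\nu_x)}\theta^{\delta(\nu_x)}\ \prod_{y<x}\theta^{E(\nu_y,\nu_x)}.
\]
The following lemma is a form of the solution of the recursion in \cite{GMV20}.

\begin{lemma}\label{lem:tuples}
We have $\mathcal P_d=\sum_{(\nu_1,\dots,\nu_d)\in\mathcal N^d}\wt(\nu_1,\dots,\nu_d)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset\N$ contain $0,\dots,d-1$ and be closed under adding $dr$ and $ds$. For $n\ge d$, form a word $v_n$ by reading $j=n-1,n-2,\dots,n-dr$ from left to right. We write $0$ if $j\notin\Delta$, we write $1$ if $j\in\Delta$ and $j-ds\notin\Delta$, and we write nothing if $j-ds\in\Delta$. Form $w_n$ in the same way with $r$ and $s$ exchanged. Then $(v_d,w_d)$ is the pair in Theorem~\ref{thm:HM}. Both words are empty for large $n$, because $r$ and $s$ are coprime.

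Consider the passage from $n$ to $n+1$. If $n-dr-ds\in\Delta$, neither word changes. Otherwise the last letters of $v_n$ and $w_n$ record whether $n-dr$ and $n-ds$ lie in $\Delta$. If both do, the words change as in \eqref{eq:r1}. If one does, they change as in \eqref{eq:r2}. If neither does, we are free to put $n$ in $\Delta$ or not, and the two choices are the two terms of \eqref{eq:r3}. So the branches of the recursion correspond to the sets $\Delta$.

Let $l_n$ be the number of ones in $v_n$. It moves from $d$ to $0$ by steps of size at most one. A step from $l+1$ down to $l$ contributes $t^l+A$. A step from $l$ up to $l+1$ contributes $\theta^l$, and occurs when $n$ is a \emph{generator}, meaning that $n\in\Delta$ and $n-dr,n-ds\notin\Delta$. Match each up step with a down step between the same two levels. The unmatched down steps contribute $\prod_{l<d}(t^l+A)$, and therefore
\[
\mathcal P_d=\sum_\Delta\ \prod_{n\in\N\setminus\Delta}q\theta^{l_n}\prod_{\text{generators } n\ge d}(1+A\theta^{l_n}).
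\]

Expand the last product, and mark $n$ when its second term is chosen. Writing $n=di+x-1$ with $1\le x\le d$ splits $\Delta$ and its marks into a tuple $(\nu_1,\dots,\nu_d)\in\mathcal N^d$. The factor $\theta^{l_n}$ is present exactly when $\psi_{\nu_x}(i)=1$, and
\[
l_n=\sum_{y<x}L_{\nu_y}(i)+\sum_{y\ge x}L_{\nu_y}(i-1).
\]
The claim follows.
\end{proof}

We will use the difference
\[
\gamma_\nu(i)=L_\nu(i)-L_\nu(i-1)=\chi_\nu(i)-\chi_\nu(i-r)-\chi_\nu(i-s)+\chi_\nu(i-r-s).
\]
If $\psi_\nu(i)=1$, then the last three terms vanish, and $\gamma_\nu(i)=\chi_\nu(i)$. Consequently
\begin{equation}\label{eq:diag}
C_{\nu\nu}=2\delta(\nu)+m(\nu).
\end{equation}

Let $H$ be the graph on the symbols $i^\pm$ whose edges are the relations \eqref{eq:poset}. Given $\nu,\nu'\in\mathcal N$, let $K$ be a connected component of the subgraph induced on their symmetric difference. As $\nu$ and $\nu'$ are upper sets, $K$ lies in $\nu\setminus\nu'$ or in $\nu'\setminus\nu$, and moving $K$ from one set to the other produces two elements of $\mathcal N$. We call this operation the \emph{flip} at $K$. It preserves the symmetric difference and is an involution. The next lemma is the heart of the proof.

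\begin{lemma}\label{lem:flip}
Let $\nu=\nu_x$ and $\nu'=\nu_{x+1}$ be consecutive entries of a tuple, and let $K\subset\nu\setminus\nu'$ be a component as above. The flip at $K$ divides the weight of the tuple by $\theta$.
\end{lemma}

\begin{proof}
Let $\tilde\nu=\nu\setminus K$ and $\tilde\nu'=\nu'\cup K$. The flip preserves $\chi_\nu+\chi_{\nu'}$ and $\psi_\nu+\psi_{\nu'}$, and hence also $L_\nu+L_{\nu'}$. So it preserves the exponents of $q$ and $A$, and the total contribution of the pairs that involve another entry of the tuple. What remains is
\[
\delta(\nu)+\delta(\nu')+E(\nu,\nu')=\sum_i(\psi_\nu+\psi_{\nu'})(i)\,(L_\nu+L_{\nu'})(i-1)+\sum_i\psi_{\nu'}(i)\gamma_\nu(i).
\]
The first sum on the right is preserved. The second decreases by
\begin{equation}\label{eq:change}
\sum_{j^+\in K}\big(\psi_{\nu'}(j)-\psi_{\nu'}(j+r)-\psi_{\nu'}(j+s)+\psi_{\nu'}(j+r+s)\big)+\sum_{i^-\in K}\gamma_{\tilde\nu}(i).
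\end{equation}

Suppose that $j^+\in K$. Then $\psi_{\nu'}(j)=1$. We have $\psi_{\nu'}(j+r)=1$ exactly when $(j+r)^-\in K$, and likewise for $s$. Finally, $\psi_{\nu'}(j+r+s)=1$ exactly when $K$ contains the hexagon
\[
j^+,\ (j+r)^-,\ (j+r)^+,\ (j+r+s)^-,\ (j+s)^+,\ (j+s)^-.
\]
Suppose that $i^-\in K$. Then $i^-\notin\tilde\nu$ and $i^+\in\nu$, so $\gamma_{\tilde\nu}(i)=\chi_{\tilde\nu}(i)=1-[i^+\in K]$. Altogether, \eqref{eq:change} is the number of vertices of $K$, minus the number of its edges, plus the number of its hexagons. We show that this equals $1$.

Under $(\xi,\eta)\mapsto\xi r+\eta s$, the graph $H$ is covered by the planar honeycomb graph with vertices $(\xi,\eta)^\pm$ for $(\xi,\eta)\in\Z^2$. Every gap is uniquely of the form $\xi r+\eta s$ with $0<\xi<s$. If $i$ and $i+r$, or $i$ and $i+s$, are both gaps, then these representatives are adjacent, since no gap is a multiple of $s$. All vertices of $K$ lie over gaps. Thus $K$ lifts isomorphically to a connected component $\widehat K$ of its preimage.

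We claim that every bounded face of $\widehat K$ is a hexagon of the honeycomb. Otherwise, as $\widehat K$ is an induced subgraph, some bounded face has a honeycomb vertex $p\notin\widehat K$ in its interior. An infinite increasing path and an infinite decreasing path from $p$ must both meet $\widehat K$. The vertices between the two meeting points project to elements lying between two elements of $K$, and so into $\nu\setminus\nu'$. They are connected to $\widehat K$, and therefore belong to it. This contradicts $p\notin\widehat K$. Euler's formula now shows that \eqref{eq:change} equals $1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:quiver}}
Let $p_1,\dots,p_n$ be the list of symbols used to define $\prec$. Call a tuple \emph{$j$-sorted} if the binary words $([p_1\in\nu_x],\dots,[p_j\in\nu_x])$ are weakly increasing in lexicographic order as $x$ increases. The maximal intervals of indices $x$ on which this word is constant are its \emph{runs}. Put
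\[
Z_j=\sum_{j\text{-sorted tuples}}\binom{d}{\text{lengths of the runs}}_\theta\ \wt(\nu_1,\dots,\nu_d).
\]
By Lemma~\ref{lem:tuples} we have $Z_0=\mathcal P_d$. We show that $Z_j=Z_{j+1}$.

Fix the first $j$ letters for every $x$, and hence the runs. For $\epsilon\in\{0,1\}^d$, let $Z(\epsilon)$ be the total weight of the tuples that have these letters and satisfy $[p_{j+1}\in\nu_x]=\epsilon_x$. Suppose that $x$ and $x+1$ are in the same run and that $\epsilon_x\epsilon_{x+1}=10$. Let $\epsilon'$ be obtained by interchanging these two letters. Flip $\nu_x$ and $\nu_{x+1}$ at the component containing $p_{j+1}$. This component avoids $p_1,\dots,p_j$, because the two sets agree there. We obtain a bijection from the tuples counted by $Z(\epsilon)$ to those counted by $Z(\epsilon')$, and Lemma~\ref{lem:flip} gives $Z(\epsilon)=\theta Z(\epsilon')$.

Now sum over the $\epsilon$ that have a given number of ones in each run. The generating function of binary words by inversions is a $\theta$-binomial coefficient. We therefore get the term in which every run is sorted, multiplied by one $\theta$-binomial coefficient for each run. These factors turn the multinomial coefficient in $Z_j$ into the one in $Z_{j+1}$. Hence $Z_j=Z_{j+1}$.

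The $n$-sorted tuples are those with $\nu_1\preceq\dots\preceq\nu_d$. Such a tuple is determined by its multiplicities $\bd$, which are also the lengths of its runs. By \eqref{eq:C} and \eqref{eq:diag}, the exponent of $\theta$ in its weight is
\[
\sum_{\nu\prec\nu'}C_{\nu\nu'}d_\nu d_{\nu'}+\sum_\nu\Big(C_{\nu\nu}\binom{d_\nu}2+\delta(\nu)d_\nu\Big)=\frac12\sum_{\nu,\nu'}C_{\nu\nu'}d_\nu d_{\nu'}-\frac12\sum_\nu m(\nu)d_\nu.
\]
Thus $Z_n$ is the right side of the theorem. Corollary~\ref{cor:KQ} follows on setting $\theta=q$ and replacing $A$ by $-A$, since \eqref{eq:diag} gives $\sum_{\nu,\nu'}C_{\nu\nu'}d_\nu d_{\nu'}\equiv\sum_\nu m(\nu)d_\nu\pmod2$. \qed

\section{Final remarks}

The quiver of a knot is known not to be unique. Our proof allows the symbols $i^\pm$ to be listed in any order, and each order gives a valid matrix $C$.

\medskip

Theorem~\ref{thm:module} covers the range $b\mid a+1$ in which $\tau_{a,b,1}$ is defined. We do not know a natural graded extension of $\C[\PF_{a,b}]$ for general coprime $a$ and $b$. We also do not have a spanning set of $V_{k,b}$ for $k>1$ that plays the role of the slim graphs.

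\medskip

Finally, $\C[X_{k,b}]$ is the case $s=1$ of the minimally supported modules over the rational Cherednik algebra at parameter $s/k$ that are studied in \cite{EGL15}. It would be interesting to find cut polynomials for these modules for all $s$. An analogue of Lemma~\ref{lem:free} would then lift the Donaldson--Thomas invariants of suitably framed torus knots to representations of symmetric groups.

\end{document}
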